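\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\rr}{{\mathbb R}}
\newcommand{\calc}{{\mathcal C}}
\newcommand{\calf}{{\mathcal F}}
\newcommand{\calg}{{\mathcal G}}
\newcommand{\cals}{{\mathcal S}}
\newcommand{\cro}{\operatorname{cr}}
\newcommand{\ex}{\operatorname{ex}}

\begin{document}

\title{The discrepancy of points and hyperplanes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We show that any $N$ points in $\rr^d$ have a two-colouring whose
discrepancy on every hyperplane is at most $N^{1/2-1/(d+1)}$ times a power
of $\log N$. The exponent is optimal in every dimension. The proof rests on
an incidence theorem for flats, which also determines, up to logarithms,
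the complexity of hyperplane queries with linear storage in the semigroup
model.
\end{abstract}

\section{Introduction}\label{intro}

A basic problem of discrepancy theory is to colour $N$ points red and blue
so that every range from a given geometric family contains about as many
points of one colour as of the other. For half-spaces in $\rr^d$ the
worst-case imbalance is $\Theta(N^{1/2-1/(2d)})$, by theorems of Alexander
\cite{Al} and Matou\v sek \cite{M95}. A hyperplane is the difference of two
half-spaces, so the same upper bound holds when the ranges are hyperplanes.
It is no longer sharp, however. Chazelle and Lvov \cite{CL} showed that for
lines in the plane the answer is $N^{1/6}$, up to a logarithmic factor.

Higher dimensions were taken up recently by Adibelli and Tomon \cite{AT}.
They proved that hyperplanes, and more generally algebraic sets of bounded
complexity, always allow a power saving. For hyperplanes in $\rr^d$ their
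exponent is $\frac12-\frac1{2d}-\varepsilon_d$, with
$\varepsilon_d=\Omega(d^{-3})$. This leaves open the problem of finding the
true exponent.

In this paper we solve that problem for all $d$. The main idea comes from
the work of {\L}aba and Solymosi \cite{LS} on incidences between surfaces
and homogeneous point sets in $\rr^3$. They follow a surface through a
nested sequence of cell decompositions, and stop when the points in a cell
no longer determine it. We turn this into an induction on dimension which
applies to arbitrary point sets.

Our first result is the incidence theorem obtained in this way.\footnote{The
dimension $d\geq2$ is fixed, and all implicit constants depend on $d$ alone.
We assume $N\geq2$ and write $L=\log_2N$.}

\begin{theorem}\label{thm-flats}
Let $P$ be a set of $N$ points in $\rr^d$. There is a family $\calc$ of
subsets of $P$, called {\em cells}, such that every point lies in
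$O(L^{2d-2})$ cells and the following holds. For every $k\geq1$ there is a
family $\calg$ of
$$O\big(L^{d-1}N^d/k^{d+1}\big)$$
flats such that each hyperplane $H$ satisfies at least one of two conditions:

\smallskip
(i) $P\cap H$ is a disjoint union of $O(kL^{d-1})$ cells;

\smallskip
(ii) $H$ contains a flat $G\in\calg$ with $|P\cap(H\setminus G)|\leq dk$.
\end{theorem}

We use it to prove our main result.

\begin{definition}
The {\em hyperplane discrepancy} of a finite set $P\subset\rr^d$ is
$$\min_{\chi:P\to\{-1,1\}}\ \max_H\ \Big|\sum_{x\in P\cap H}\chi(x)\Big|,$$
where $H$ ranges over all affine hyperplanes. Let $D_d(N)$ be its maximum
over all sets of at most $N$ points.
\end{definition}

\begin{theorem}\label{thm-disc}
For every $d\geq2$:

\smallskip
(i) $D_d(N)=O\big(N^{\frac12-\frac1{d+1}}(\log N)^{3d/2}\big)$;

\smallskip
(ii) $D_d(N)=\Omega\big(N^{\frac12-\frac1{d+1}}\big)$.
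\end{theorem}

The optimal saving over half-spaces is therefore
$\varepsilon_d=\frac{d-1}{2d(d+1)}$, which has order $1/d$. The new part of
the theorem is (i). We claim no novelty for the exponent in (ii), for which
see \cite{CL} when $d=2$ and \cite{AT} in higher dimensions. A short proof
with no logarithmic loss is included.

The second application is to range searching in the semigroup model. In this
model one counts the stored partial sums needed to answer a query, and the
time spent finding them is ignored.

\begin{definition}
Let $T_d(N,s)$ be the least $T$ with the following property. Every set $P$ of
at most $N$ points in $\rr^d$ has a family of at most $s$ subsets, called
{\em generators}, such that for every hyperplane $H$ the set $P\cap H$ is a
union of at most $T$ generators.
\end{definition}

\begin{theorem}\label{thm-query}
Let $2N\leq s\leq N^d$. Then:

\smallskip
(i) $T_d(N,s)=O\big((N^d/s)^{\frac1{d+1}}(\log N)^{3d-2}\big)$, even if the
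unions must be disjoint;

\smallskip
(ii) $T_d(N,s)=\Omega\big((N^2/s)^{\frac{d-1}{d+1}}\big)$.

\smallskip\noindent
In particular, if $s\leq N(\log N)^{O(1)}$, then $T_d(N,s)$ equals
$N^{\frac{d-1}{d+1}}$ up to logarithmic factors.
\end{theorem}

{\bf Remark.} By a generic projection, the upper bounds also hold for flats of
dimension at most $d-1$ in a real space of any dimension. Lifting to a
paraboloid gives the exponent $\frac12-\frac1{d+2}$ as an upper bound for the
discrepancy of spheres in $\rr^d$. Finally, the $\gamma_2$-norm of a matrix
with $m$ rows agrees with its hereditary discrepancy up to a factor
$O(\log m)$ \cite{MNT}. Hence Theorem \ref{thm-disc} also determines, up to
logarithms, the largest $\gamma_2$-norm of a point-hyperplane incidence
matrix, which is the quantity estimated in \cite{AT}.

\medskip

Let us compare these results with earlier incidence bounds. The critical
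number of points on a hyperplane is $k=N^{(d-1)/(d+1)}$. A random colouring
handles the hyperplanes with fewer points, and a partial colouring can balance
about $N$ further sets exactly. Elekes and T\'oth \cite{ET} bound the number
of not-too-degenerate hyperplanes containing at least $k$ points by
$$O\Big(\frac{N^d}{k^{d+1}}+\frac{N^{d-1}}{k^{d-1}}\Big).$$
At the critical $k$ the first term equals $N$, as one would like. For
$d\geq4$ the second term is larger by a power of $N$, and in general it cannot
be dropped. It is absent for homogeneous point sets \cite{ST}, \cite{LS}, but
we have no control over $P$. Theorem \ref{thm-flats} removes the second term
for every $P$, by measuring the size of a flat in cells instead of points.

Hyperplane queries in the semigroup model were considered by Erickson
\cite{Er}, whose lower bound $sT^{d(d+1)/2}=\Omega(N^d)$ is sharp in the
plane. With linear storage, simplex range searching gives $T=O(N^{1-1/d})$
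\cite{M93}. For $d\geq3$ the exponent in Theorem \ref{thm-query} lies strictly
between those given by these two bounds.

Here is a sketch of the proof of Theorem \ref{thm-flats}. Given a $j$-flat
$F$, we descend through nested partitions of the point set in which $F$
crosses few parts. We stop at a part if it lies in $F$, or if nearly all of
its points on $F$ lie in a smaller flat $G$. In the second case we apply the
induction hypothesis to $G$ inside that part. Since we did not stop at the
parent part, $F$ can be recovered from $G$ and a few points of the parent.

The stopping index, the use of a lower-dimensional incidence bound inside
each part, and the appeal to the parent all come from \cite{LS}. A division of
the incidences in each part into degenerate and spanning ones is also used in
\cite{AT}. Three further ingredients give the sharp exponent. A part contained
in $F$ is counted once, whatever its size. The meaning of ``nearly all''
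depends on the scale. And whenever the dimension drops, we partition the part
afresh, in a way suited to the new dimension.

We do not know whether the logarithmic factor in Theorem \ref{thm-disc} can
be removed. For $d\geq3$, the two bounds in Theorem \ref{thm-query} separate
once $s/N$ is a power of $N$.

Section \ref{sec-tools} contains the facts we need about flats and partitions.
Theorems \ref{thm-flats}, \ref{thm-disc} and \ref{thm-query} are proved in
Sections \ref{sec-flats}, \ref{sec-disc} and \ref{sec-query}.

A {\em $j$-flat} is an affine subspace of dimension $j$. We regard the empty
set as a flat of dimension $-1$.

\section{Flats and nested partitions}\label{sec-tools}

We begin with a quantitative form of the statement that a flat is spanned by
the points it contains.

\begin{definition}
Let $A\subset\rr^d$ be finite and let $k>0$ be real. A nonempty flat $F$ is
{\em $k$-spread in $A$} if $|A\cap(F\setminus G)|\geq k$ for every flat
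$G\subsetneq F$, including $G=\emptyset$.
\end{definition}

We allow $k<1$, in which case the condition says just that $A\cap F$ spans $F$.

\begin{lemma}\label{lem-spread}
Let $A\subset\rr^d$ be finite and let $k>0$.

\smallskip
(i) Every $j$-flat $F$ contains a flat $G$, either empty or $k$-spread in $A$,
such that $|A\cap(F\setminus G)|\leq(j+1)k$.

\smallskip
(ii) If $g<j$, then a given $g$-flat lies in at most $(|A|/k)^{j-g}$ of the
$j$-flats that are $k$-spread in $A$.
\end{lemma}

{\it Proof.}
(i) As long as the current flat is nonempty and not $k$-spread, replace it by
a proper subflat which misses fewer than $k$ of its points in $A$. The
dimension drops each time, so there are at most $j+1$ steps.

(ii) Let $G$ be the given flat and let $F\supset G$ be a $k$-spread $j$-flat.
Choose $j-g$ points of $A\cap F$ in turn, each outside the affine span of $G$
and the earlier points. There are at least $k^{j-g}$ such sequences, and each
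of them spans $F$ together with $G$. Distinct flats $F$ therefore give disjoint
subsets of $A^{j-g}$.
\qed

\medskip

A linear order on a nonempty finite set $A$ defines a {\em hierarchy} of
partitions $\Pi_0,\dots,\Pi_I$, where $I=\lceil\log_2|A|\rceil$. We set
$\Pi_0=\{A\}$. To obtain $\Pi_{i+1}$, we cut each part of $\Pi_i$ having at
least two points into two intervals whose sizes differ by at most one. Then
$\Pi_I$ consists of singletons, and
\begin{equation}\label{e-size}
|\Pi_i|\leq2^i,\qquad
|Q|\leq\lceil2^{-i}|A|\rceil\leq2^{1-i}|A|\quad\hbox{for }Q\in\Pi_i.
\end{equation}
For $i\geq1$, the {\em parent} $Q^+$ of $Q\in\Pi_i$ is the part of $\Pi_{i-1}$
containing $Q$. A flat $F$ {\em crosses} $Q$ if $Q$ has a point in $F$ and a
point outside $F$. Let $\cro(F,\Pi_i)$ be the number of parts of $\Pi_i$
crossed by $F$.

\begin{proposition}\label{prop-hier}
Let $1\leq j\leq d-1$, and let $A\subset\rr^d$ with $1\leq|A|\leq N$. There is
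a collection of $O(L)$ hierarchies on $A$ such that every $j$-flat $F$
satisfies
\begin{equation}\label{e-cross}
\sum_{i=0}^I2^{-ij/(j+1)}\cro(F,\Pi_i)=O(L)
\end{equation}
in at least one of them.
\end{proposition}

Statements of this kind are familiar in range searching. The use of
logarithmically many structures, one of which suits any given query, goes back
to \cite{CSW}, and Chan \cite{Chan} constructs a single tree with closely
related properties. We derive the form we need from the hierarchical cutting
theorem of Chazelle \cite{Ch} (see also \cite{M93}), which reads as follows.

For each $e$ there is a constant $\rho>1$ with this property. Given $M$
hyperplanes in general position in $\rr^e$, there are subdivisions
$\Xi_0=\{\rr^e\},\Xi_1,\Xi_2,\dots$ of $\rr^e$ into possibly unbounded
simplices, each refining the previous one and defined as long as
$\rho^\sigma\leq M$, such that $\Xi_\sigma$ has $O(\rho^{\sigma e})$
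simplices and the interior of each is met by at most $M\rho^{-\sigma}$ of the
hyperplanes.

\medskip

{\it Proof of Proposition \ref{prop-hier}.}
Put $e=j+1\geq2$. The left side of (\ref{e-cross}) depends on $F$ only through
$A\cap F$. This set is determined by at most $e$ points which span its affine
hull. It is therefore enough to consider a family $\calf$ of at most $(N+1)^e$
flats of dimension $j$.

Choose a linear map $\phi:\rr^d\to\rr^e$ which is injective on the affine span
of $F\cup\{x\}$ for all $F\in\calf$ and $x\in A$; a generic map will do. Then
$\phi(F)$ is a hyperplane, and it contains $\phi(x)$ only if $x\in F$. Take
translates $h_F^+,h_F^-$ of $\phi(F)$, one on each side, so close to it that
the closed slab between them contains no point of $\phi(A\setminus F)$. If $F$
crosses a set $Q\subset A$, then $h_F^+$ or $h_F^-$ strictly separates two
points of $\phi(Q)$.

Let $\nu$ be a probability measure on $\calf$ with rational weights. We first
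find a hierarchy in which (\ref{e-cross}) holds on average with respect to
$\nu$. Form a list of $M\geq2N$ hyperplanes in which each of $h_F^+,h_F^-$
occurs $\nu(F)M/2$ times. Perturb them into general position and take the
subdivisions $\Xi_\sigma$. Then perturb the points $\phi(x)$ off the boundaries
of all the simplices. Both perturbations can be made without changing the side
of any hyperplane on which any point lies. Since the subdivisions are nested,
we can order $A$ so that the points mapped into any one simplex are
consecutive. Consider the hierarchy defined by this order.

Fix $i\leq I$, and define $\tau$ by $\rho^{\tau e}\leq2^i<\rho^{(\tau+1)e}$.
Note that $\rho^\tau\leq2^i\leq M$. For $Q\in\Pi_i$, let $\sigma(Q)$ be the
largest $\sigma\leq\tau$ such that $Q$ is mapped into a single simplex of
$\Xi_\sigma$. If $F$ crosses $Q$, then at least $\nu(F)M/2$ of the hyperplanes
associated with $F$ meet the interior of that simplex. Hence
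$$\nu\{F:\ F\hbox{ crosses }Q\}\leq2\rho^{-\sigma(Q)}.$$
If $\sigma(Q)=\sigma<\tau$, then $Q$ contains two consecutive points which are
mapped into different simplices of $\Xi_{\sigma+1}$. There are fewer than
$|\Xi_{\sigma+1}|=O(\rho^{\sigma e})$ such pairs in all. It follows that
$$
\sum_F\nu(F)\cro(F,\Pi_i)
\leq2^{i+1}\rho^{-\tau}+\sum_{\sigma<\tau}O(\rho^{\sigma(e-1)})
=O(2^{ij/(j+1)}).
$$
Summing over $i$, we see that the $\nu$-average of the left side of
(\ref{e-cross}) is at most $CL$, where $C$ depends only on $d$.

There are finitely many orders on $A$, so by continuity such an order exists
for every probability measure $\nu$. By the minimax theorem there is a random
order for which the left side of (\ref{e-cross}) has expectation at most $CL$
for every $F\in\calf$. For each $F$, it exceeds $2CL$ with probability at most
$1/2$. Among $\lceil\log_2|\calf|\rceil+1=O(L)$ independent copies of this
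order, with positive probability every $F\in\calf$ has one in which it does
not.
\qed

\section{Proof of Theorem \ref{thm-flats}}\label{sec-flats}

For each nonempty $A\subset P$ and each $1\leq j\leq d-1$, fix hierarchies as
in Proposition \ref{prop-hier}, and call them the {\em $j$-hierarchies} of $A$.
We define families $\calc_j(A)$ of subsets of $A$ recursively. Let $\calc_0(A)$
consist of the singletons. For $j\geq1$, let $\calc_j(A)$ consist of all parts
$Q$ of all $j$-hierarchies of $A$, together with all members of $\calc_g(Q)$
for these $Q$ and for $0\leq g<j$.

Each of these families contains the singletons of $A$. A point lies in $O(L^2)$
parts of the $j$-hierarchies of $A$, so by induction it lies in $O(L^{2j})$
members of $\calc_j(A)$. The cells of the theorem are the members of
$$\calc=\calc_0(P)\cup\dots\cup\calc_{d-1}(P).$$

For a $j$-flat $F$, let the {\em cost} $\kappa(F,A)$ be the least number of
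pairwise disjoint members of $\calc_j(A)$ whose union is $A\cap F$. For $k>0$,
define the {\em excess}
$$\ex(F,A,k)=\max\{\kappa(F,A)-a_jL^jk,\ 0\},$$
where $1=a_0\leq a_1\leq\dots\leq a_{d-1}$ are constants to be chosen in turn.
The empty flat has cost and excess zero.

\begin{lemma}\label{lem-main}
The constants $a_j$ can be chosen so that for all $0\leq j\leq d-1$, all
nonempty $A\subset P$ and all $k>0$,
\begin{equation}\label{e-main}
\sum_F\ex(F,A,k)=O\big(L^{2j}(|A|/k)^{j+1}\big),
\end{equation}
where the sum is over the $j$-flats $F$ that are $k$-spread in $A$.
\end{lemma}

{\it Proof.}
We use induction on $j$. A $0$-flat is $k$-spread only if it is a point of $A$
and $k\leq1$. The sum is then at most $|A|\leq|A|/k$, which proves the case
$j=0$.

Let $j\geq1$. We may assume that $k\leq|A|$, since otherwise the sum is empty.
A $k$-spread flat containing $A$ must be the affine span of $A$. Its cost is
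$1$, so it contributes at most $1\leq(|A|/k)^{j+1}$. From now on we consider
only the $k$-spread $j$-flats which cross $A$. To each of them we assign a
$j$-hierarchy of $A$ in which (\ref{e-cross}) holds. Put
$$k_i=2^{-ij/(j+1)}k,\qquad i=0,1,\dots,I.$$

Fix such a flat $F$, with its hierarchy. Following \cite{LS}, we attach an
{\em index} to each $x\in A\cap F$. It is the least $i$ for which the part
$Q\in\Pi_i$ containing $x$ satisfies
$$Q\subset F\qquad\hbox{or}\qquad F\hbox{ is not $k_i$-spread in }Q.$$
We call this $Q$ a {\em terminal part of level $i$}. The index is at least $1$
by the assumptions on $F$. It is at most $I$, because $\Pi_I$ consists of
singletons. The stopping condition depends only on $i$ and $Q$, so the terminal
parts are pairwise disjoint, and they cover $A\cap F$.

Let $Q$ be terminal of level $i$. By the minimality of the index, $F$ crosses
$Q^+$ and is $k_{i-1}$-spread in $Q^+$. As $k_i\leq k_{i-1}$, we have in
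particular that
\begin{equation}\label{e-parent}
F\hbox{ is $k_i$-spread in }Q^+.
\end{equation}
Moreover, there are at most $2\cro(F,\Pi_{i-1})$ terminal parts of level $i$.
Writing $i(Q)$ for the level of $Q$, we get from (\ref{e-cross}) that
\begin{equation}\label{e-budget}
\sum_{Q\ {\rm terminal}}k_{i(Q)}
\leq2\sum_{i=1}^Ik_{i-1}\cro(F,\Pi_{i-1})=O(Lk).
\end{equation}

We claim that for each terminal part $Q$ of level $i$ there is a flat
$G=G(F,Q)\subsetneq F$, either empty or $k_i$-spread in $Q$, such that
$Q\cap F$ is a disjoint union of at most
\begin{equation}\label{e-local}
dk_i+\kappa(G,Q)
\end{equation}
members of $\calc_j(A)$.

\medskip
{\bf Case 1:} $Q\subset F$. Then $Q\cap F=Q$ is a single member of
$\calc_j(A)$. If $k_i\geq1$, take $G=\emptyset$. If $k_i<1$, let $G$ be any
point of $Q$. This $0$-flat is $k_i$-spread in $Q$ and has cost $1$, and it
differs from $F$ because $j\geq1$.

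\medskip
{\bf Case 2:} $Q\not\subset F$. Then $F$ is not $k_i$-spread in $Q$, so the
flat $G$ given by Lemma \ref{lem-spread}(i), applied to $Q$ and $k_i$, is a
proper subflat of $F$. If $G$ has dimension $g\geq0$, split $Q\cap G$ into
$\kappa(G,Q)$ members of $\calc_g(Q)\subset\calc_j(A)$. At most
$(j+1)k_i\leq dk_i$ points of $Q\cap F$ lie outside $G$, and we take them as
singletons. This proves the claim.

\medskip

Since $\dim G\leq j-1$, the quantity (\ref{e-local}) is at most
$$(d+a_{j-1}L^{j-1})k_i+\ex(G,Q,k_i).$$
We sum this over the terminal parts. By (\ref{e-budget}), the first terms add
up to $O(L^jk)$, with a constant which does not involve $a_j$. Choosing $a_j$
at least as large as this constant, we obtain
\begin{equation}\label{e-excess}
\ex(F,A,k)\leq\sum_{Q\ {\rm terminal}}\ex\big(G(F,Q),Q,k_{i(Q)}\big).
\end{equation}

It remains to sum (\ref{e-excess}) over $F$. Fix a $j$-hierarchy, a level
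$i\geq1$, a part $Q\in\Pi_i$ and a dimension $0\leq g<j$. The terms with these
data are controlled by two estimates.

\begin{itemize}
\item By the induction hypothesis, the sum of $\ex(G,Q,k_i)$ over all $g$-flats
$G$ that are $k_i$-spread in $Q$ is
$$O\big(L^{2g}(|Q|/k_i)^{g+1}\big).$$

\item If $G=G(F,Q)$, then $F$ contains $G$ and satisfies (\ref{e-parent}). By
Lemma \ref{lem-spread}(ii), a given $G$ arises from at most
$$(|Q^+|/k_i)^{j-g}$$
flats $F$.
\end{itemize}

By (\ref{e-size}) we have $|Q|\leq|Q^+|\leq2^{2-i}|A|$. The terms in question
therefore add up to
$$
O\Big(L^{2j-2}\Big(\frac{2^{-i}|A|}{k_i}\Big)^{j+1}\Big)
=O\Big(L^{2j-2}\,2^{-i}\Big(\frac{|A|}{k}\Big)^{j+1}\Big).
$$
There are at most $2^i$ parts $Q$ at level $i$. Summing over these, and then
over the $j$ values of $g$, the $O(L)$ levels and the $O(L)$ hierarchies, we
arrive at (\ref{e-main}).
\qed

\medskip

\noindent
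{\bf Conclusion:}
Let $k\geq1$ and put $\Lambda=a_{d-1}L^{d-1}$. Let $\calg$ be the family of
flats $G$ of dimension at most $d-1$ which are $k$-spread in $P$ and satisfy
$\kappa(G,P)>2\Lambda k$. This family is empty unless $k\leq N$. Each
$G\in\calg$ has $\ex(G,P,k)\geq\Lambda k$, so Lemma \ref{lem-main} gives
$$
|\calg|\leq\frac1{\Lambda k}\sum_{j=0}^{d-1}O\big(L^{2j}(N/k)^{j+1}\big)
=O\big(L^{d-1}N^d/k^{d+1}\big).
$$
Given a hyperplane $H$, use Lemma \ref{lem-spread}(i) to find a flat
$G\subset H$, empty or $k$-spread in $P$, with $|P\cap(H\setminus G)|\leq dk$.
If $G\in\calg$, then (ii) holds. Otherwise $P\cap G$ is a disjoint union of at
most $2\Lambda k$ cells. Adding at most $dk$ singletons gives (i).
\qed

\section{Proof of Theorem \ref{thm-disc}}\label{sec-disc}

Both applications use Theorem \ref{thm-flats} through the following lemma.

\begin{lemma}\label{lem-remainder}
Let $P$ be a set of $N$ points in $\rr^d$, let $N\leq s\leq N^d$, and put
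$K=(N^d/s)^{1/(d+1)}$. There is a family $\cals$ of at most $s/32$ subsets of
$P$ such that, for every hyperplane $H$, the set $P\cap H$ is a disjoint union
of $O(KL^d)$ members of $\cals$ and a remainder of $O(KL^{3d-2})$ points.
\end{lemma}

{\it Proof.}
Apply Theorem \ref{thm-flats} with $k=CKL$, and call a cell {\em large} if it
has more than $CL^{2d-2}$ points. The sizes of all the cells add up to
$O(NL^{2d-2})$. If the constant $C$ is large enough, there are thus at most
$N/64$ large cells, and also $|\calg|\leq s/64$. Let $\cals$ consist of the
large cells and the sets $P\cap G$, $G\in\calg$.

If $H$ satisfies condition (ii) of Theorem \ref{thm-flats}, we use one member of
$\cals$ and a remainder of at most $dk$ points. If it satisfies (i), then
$P\cap H$ is a disjoint union of $O(KL^d)$ cells. Those which are not large
contain $O(KL^{3d-2})$ points in all, and they form the remainder.
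\qed

\medskip

\noindent
{\bf Upper bound:}
We use the partial colouring theorem of Lovett and Meka \cite{LM}. Let
$v_1,\dots,v_m\in\rr^n$ and $\chi_0\in[-1,1]^n$, and let
$\lambda_1,\dots,\lambda_m\geq0$ satisfy
\begin{equation}\label{e-lm}
\sum_l\exp(-\lambda_l^2/16)\leq n/16.
\end{equation}
Then there is a $\chi\in[-1,1]^n$, with at least $n/2$ coordinates equal to
$\pm1$, such that $|\langle\chi-\chi_0,v_l\rangle|\leq\lambda_l\|v_l\|_2$ for
all $l$. (In \cite{LM} these coordinates are within an arbitrary $\delta>0$ of
$\pm1$. The form above follows by compactness.)

Start with the zero function on $P$. At a general step we have a function
$\chi_0:P\to[-1,1]$. Let $P'$ be the set where $|\chi_0|<1$, and let $n=|P'|$.
If $n<32$, round the remaining values to $\pm1$ and stop. This changes the sum
over any hyperplane by $O(1)$.

Otherwise apply Lemma \ref{lem-remainder} to $P'$, with $n$ in place of both $N$
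and $s$. There are at most $(n+1)^d$ distinct sets $P'\cap H$, and we fix one
decomposition of each. As the vectors $v_l$ we take the indicators of the
members of $\cals$, with $\lambda_l=0$, and the indicators of the remainders,
with $\lambda_l=4\sqrt{d\ln(n+1)}$. The left side of (\ref{e-lm}) is at most
$n/32+1\leq n/16$.

We may therefore modify $\chi_0$ on $P'$ so that at least half of its values
there become $\pm1$. The sum over each member of $\cals$ is unchanged. The sum
over a hyperplane thus changes only through its remainder, and so by
$$
O\Big(\sqrt{L\cdot n^{\frac{d-1}{d+1}}L^{3d-2}}\Big)
=O\big(n^{\frac12-\frac1{d+1}}L^{3d/2}\big).
$$
Since $n$ is at least halved at each step, these changes are dominated by a
geometric series. This proves (i).

\medskip

\noindent
{\bf Lower bound:}
We use the determinant bound of Lov\'asz, Spencer and Vesztergombi \cite{LSV}.
It states that if the incidence matrix of a set system has an $m\times m$ minor
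equal to $\Delta$, then the restriction of the system to some subset of the
ground set has discrepancy at least $\frac12|\Delta|^{1/m}$.

We may assume that $N$ is large. Put $t=\lfloor(N/d)^{1/(d+1)}\rfloor$ and
$q=dt^2$, and let
$$P=\{0,\dots,t-1\}^{d-1}\times\{0,\dots,q-1\},\qquad n=|P|=dt^{d+1}\leq N.$$
For $(y,u)\in P$, let
$$S_{y,u}=\{(x,z)\in P:\ z\equiv x\cdot y+u\pmod q\}.$$
Since $0\leq x\cdot y+u<2q$, this set is cut out by two parallel hyperplanes,
namely $z=x\cdot y+u$ and $z=x\cdot y+u-q$. It is therefore enough to find a
subset of $P$ on which the sets $S_{y,u}$ have discrepancy
$\Omega(t^{(d-1)/2})$.

Let $W$ be their $n\times n$ incidence matrix, and let
$\omega=\exp(2\pi\sqrt{-1}/q)$. For each residue $\xi$ modulo $q$, the matrix
$W$ maps the function $f(x)\omega^{\xi z}$ to
$\omega^{\xi u}\sum_x\omega^{\xi x\cdot y}f(x)$. Hence $W$ is unitarily
equivalent to the direct sum over $\xi$ of the tensor powers
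$B_\xi^{\otimes(d-1)}$, where
$$B_\xi=(\omega^{\xi\alpha\beta})_{0\leq\alpha,\beta<t}.$$
The trace of $B_\xi B_\xi^*$ is $t^2$. Since $q\geq t^2$, we also have
$$
\frac1q\sum_\xi\operatorname{tr}\big((B_\xi B_\xi^*)^2\big)
=|\{(\alpha,\alpha',\beta,\beta'):\ (\alpha-\alpha')(\beta-\beta')=0\}|
\leq2t^3.
$$
Thus for at least $q/2$ values of $\xi$, the squares of the $t$ eigenvalues of
$B_\xi B_\xi^*$ sum to at most $4t^3$. The eigenvalues which are at least $t/2$
sum to at least $t^2/2$. For these $\xi$ there are at least $t/16$ of them, by
the Cauchy-Schwarz inequality.

It follows that $W$ has at least $m=\lceil\frac q2(t/16)^{d-1}\rceil=\Omega(n)$
singular values of size at least $(t/2)^{(d-1)/2}$. By the Cauchy-Binet formula,
the sum of the squares of the $m\times m$ minors of $W$ is the $m$-th elementary
symmetric function of the squared singular values. It is therefore at least
$(t/2)^{(d-1)m}$. There are at most $4^n$ minors, so one of them satisfies
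$$|\Delta|^{1/m}\geq2^{-n/m}(t/2)^{(d-1)/2}
=\Omega\big(N^{\frac12-\frac1{d+1}}\big).$$
This proves (ii).
\qed

\section{Proof of Theorem \ref{thm-query}}\label{sec-query}

For (i), we may add points so that $|P|=N$. Take as generators the singletons
and the members of the family $\cals$ in Lemma \ref{lem-remainder}. There are at
most $N+s/32\leq s$ of them, and each $P\cap H$ is a disjoint union of
$O(KL^{3d-2})$ generators.

For (ii), we use a grid whose incidence graph has no large complete bipartite
subgraph (cf.\ \cite{AS}). Put
$$a=\Big\lfloor\Big(\frac{N^2}{8d^2s}\Big)^{1/(d+1)}\Big\rfloor.$$
If $a=0$, then $N^2/s=O(1)$ and there is nothing to prove. Otherwise let
$b=\lfloor N/(da^d)\rfloor$. Since $N/(da^{d+1})\geq8ds/N\geq2$, we have
$b\geq N/(2da^d)\geq a$, and hence
\begin{equation}\label{e-ab}
a^{d-1}b^2\geq\frac{N^2}{4d^2a^{d+1}}\geq2s.
\end{equation}
Let $P=\{1,\dots,a\}^{d-1}\times\{1,\dots,dab\}$, so that $|P|\leq N$. Consider
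the $ab^d$ hyperplanes
$$z=x\cdot y+u,\qquad y\in\{1,\dots,b\}^{d-1},\quad u\in\{1,\dots,ab\}.$$
Each contains exactly $a^{d-1}$ points of $P$, so there are $a^db^d$ incidences.

Suppose that each of the sets $P\cap H$ is written as a union of generators from
a family of size at most $s$. Let $S$ be a generator with at least two points
which lies in one of these hyperplanes. The projection $(x,z)\mapsto x$ is
injective on $S$, and the image spans a flat of some dimension $g\geq1$. A point
of a $g$-flat is determined by $g$ suitably chosen coordinates, so
$|S|\leq a^g$.

If one of our hyperplanes contains $S$, then its vector $y$ lies in a fixed flat
of dimension $d-1-g$, and $u$ is determined by $y$. There are thus at most
$b^{d-1-g}$ such hyperplanes. Consequently $S$ accounts for at most
$a^gb^{d-1-g}\leq ab^{d-2}$ incidences.

By (\ref{e-ab}), the generators with two or more points together account for at
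most $sab^{d-2}\leq a^db^d/2$ incidences. The remaining incidences must be
covered by singletons. Some hyperplane therefore uses at least
$$a^{d-1}/2=\Omega\big((N^2/s)^{\frac{d-1}{d+1}}\big)$$
generators, which proves (ii).
\qed

\end{document}
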